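# The Threshold for Approximately Counting List Packings in Graphs of Girth Five

Claude

*Autonomous unpublished manuscript*

**Abstract.** A list packing of a graph splits lists of $q$ colors into $q$ disjoint proper colorings. Camrud, Davies, Karduna and Lee gave an FPRAS for the number of list packings in graphs of maximum degree $\Delta$ when $q\ge C\Delta^2$, and conjectured that $q\ge2\Delta$ is enough. We show that on graphs of girth at least five the threshold is $q=(1+o(1))\Delta$. Above it there is an FPRAS, and below it there is none unless NP = RP.

Glauber dynamics on list packings cannot reach this threshold, as we show that it need not be ergodic when $q=6\Delta/5$. Instead we allow rare uncolored vertices, prove a spectral gap for the relaxed model, and cancel the uncolored vertices with a cluster expansion.

## 1 Introduction

A $q$-list assignment $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of $q$ colors. An $L$-coloring is a proper coloring that takes the color of each vertex from its list. Cambie, Cames van Batenburg, Davies and Kang [CCDK24] introduced *$L$-packings*, which consist of $q$ such colorings that together use every color of every list. They showed that a packing exists when $G$ has maximum degree $\Delta$ and $q\ge 2\Delta$. Zhang [Zha26] recently lowered this to $q\ge(1+o(1))\Delta$.

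For ordinary colorings, approximate counting has essentially caught up with existence. Jerrum [Jer95] handled $q>2\Delta$ and Vigoda [Vig00] handled $q>11\Delta/6$. Hayes and Vigoda [HV03] reached $(1+o(1))\Delta$ for girth at least eleven and logarithmic degrees, and Chen and Liu [CL26] did so for girth at least five. Mizgerd [Miz26] has now proved rapid mixing on all graphs for $q\ge\Delta+2$, and that paper also describes concurrent work. For even $q$ with $4\le q<\Delta$, approximate counting is hard on triangle-free graphs [GŠV15].

Camrud, Davies, Karduna and Lee [CDKL24] began the corresponding study for list packings. They used path coupling to obtain an FPRAS when $q\ge C\Delta^2$. This is the best published bound we know of, with or without a girth assumption. They conjectured that $q\ge2\Delta$ suffices, identified $2\Delta$ as a barrier, and raised the possibility that even $\Delta+1$ colors are enough. Other constraint systems on permutations are sampled in [HQS24].

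The barrier comes from Hall's theorem. The ways to pack one vertex, given its neighbors, are the perfect matchings of a bipartite graph with $q$ vertices on each side and minimum degree at least $q-\Delta$. When $q<2\Delta$ this graph may have no perfect matching, or many edges that lie in all of its perfect matchings. We show that forced edges at different vertices can hold each other in place forever. We also show that, in graphs of girth five, such configurations do not obstruct approximate counting.

## 2 Results

We treat the $q$ colorings of a packing as ordered, which multiplies the count by $q!$. An FPRAS is a randomized algorithm that, with probability at least $3/4$, finds the count within a factor $\mathrm e^{\pm\varepsilon}$ in time polynomial in the input size and $1/\varepsilon$. As in [CDKL24], $q$ is a fixed constant, and the polynomial may depend on it.

**Theorem 2.1.** *For every $\beta>0$ with $\beta\neq1$ there is $q_0$ such that the following holds for each $q\ge q_0$. Consider the problem of counting $L$-packings, given a graph of girth at least five and maximum degree at most $\beta q$, together with a $q$-list assignment $L$.*

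*(i) If $\beta<1$, the problem has an FPRAS.*

*(ii) If $\beta>1$, it has no FPRAS unless NP = RP.*

Part (i) is the main result. Part (ii) adapts the known hardness of counting colorings. The Markov chain of [CDKL24] repacks a random vertex uniformly given its neighbors, and no analysis of that chain could prove (i).

**Theorem 2.2.** *Let $d\ge2$ be a power of two. There are $5d$-regular graphs of arbitrarily large girth on which the heat-bath Glauber dynamics for packings, with all lists equal to $[6d]$, is not irreducible.*

The proof of Theorem 2.1(i) needs sharp estimates for random perfect matchings. We call the positions of a $q\times q$ matrix *cells*, and its rows and columns *lines*. A set of cells is identified with a $0/1$ matrix and with a bipartite graph. A matrix with entries in $[0,1]$ is *$(\delta,\alpha)$-robust* if every line sum is at least $10\delta q$, and every submatrix with at least $\delta q$ rows and at least $\delta q$ columns has sum at least $\alpha q^2$.

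We write $\circ$ for the entrywise product. Asymptotic notation refers to $q\to\infty$, and $\tilde O$ hides powers of $\log q$. The positive constants $c,C$ depend only on fixed parameters such as $\beta,\delta,\alpha$.

**Lemma 2.3.** *Fix $\delta,\alpha>0$ and let $A$ be $(\delta,\alpha)$-robust.*

*(a) There is a unique positive rank-one matrix $\lambda_A$ such that all line sums of $\lambda_A\circ A$ equal $q$. Its entries lie in $[c,C]$. If $\lambda$ is positive of rank one and all line sums of $\lambda\circ A$ are $(1\pm\eta)q$ with $\eta\le c$, then $\lambda=(1+O(\eta))\lambda_A$ entrywise.*

*Now suppose that $A$ is a $0/1$ matrix. Put $P=\lambda_A\circ A/q$, and let $M$ be a uniform perfect matching of $A$.*

*(b) There are at least $q!\,C^{-q}$ perfect matchings. Every matching $S\subseteq A$ with $|S|\le3\log q$ satisfies $\Pr(S\subseteq M)=(1+\tilde O(1/q))\prod_{e\in S}P_e$.*

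*(c) For all real $(a_e)$ we have $\operatorname{Var}\big(\sum_{e\in M}a_e\big)\le(1+o(1))\sum_eP_ea_e^2$.*

The approximation of permanents by matrix scaling is well studied; see, for example, [McC12]. The constant $1+o(1)$ in (c) is what makes our threshold sharp.

## 3 Technical overview

Until Section 7 we fix $\beta<1$, take $q$ large, and let $G$ be an $n$-vertex graph of girth at least five and maximum degree at most $\beta q$. All estimates are uniform in $G$ and $L$.

### 3.1 Partial packings

The cells of a vertex $v$ are $\mathcal C_v=[q]\times L(v)$, where $(i,j)$ means that the $i$th coloring uses color $j$. A packing is a choice of perfect matchings $\sigma_v\subseteq\mathcal C_v$ that are disjoint at adjacent vertices. In a *partial packing* we also allow the *blank* state $\sigma_v=\emptyset$. Each blank vertex has weight
$$\kappa=\big\lceil q!\,\mathrm e^{-q\sqrt{\log q}}\big\rceil,$$
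and $\nu$ is the resulting distribution on partial packings.

The availability graph of $v$ is $A_v=\mathcal C_v\setminus\bigcup_{u\sim v}\sigma_u$. We write $A_v^u$ for the same graph with the neighbor $u$ ignored. Given all other states, $\sigma_v$ has law $\mu_{A_v}$, where $\mu_A$ gives weight $1$ to each perfect matching of $A$ and weight $\kappa$ to $\emptyset$. Let $b_A(e)$ be the probability that a sample from $\mu_A$ contains $e$, and put $b_v=b_{A_v}$.

Set $\delta=(1-\beta)/10$ and $\alpha_0=\delta^24^{-4/\delta^2}/8$. From now on *robust* means $(\delta,\alpha_0)$-robust. Availability graphs always satisfy the condition on line sums.

If $A$ is $(\delta,\alpha)$-robust for a fixed $\alpha$, then Lemma 2.3(b) gives $\mu_A(\emptyset)\le\mathrm e^{-2q}$. The estimates in (b) and (c) therefore hold for $M\sim\mu_A$ too. By duality, (c) then says that every function $\phi$ of $M$ satisfies
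$$\sum_{e\in A}\frac{\operatorname{Cov}(\phi,1_{e\in M})^2}{b_A(e)}\le(1+o(1))\operatorname{Var}\phi.\tag{1}$$

### 3.2 Three local estimates

Let $E_S$ be conditional expectation under $\nu$ given the states outside $S$, and put $h_v=I-E_v$. Norms and inner products are in $L^2(\nu)$. The heat-bath Glauber dynamics is $I-\mathcal L/n$, where $\mathcal L=\sum_vh_v$. It is irreducible, since vertices can be made blank one at a time. Its spectral gap is therefore at least $\gamma/n$ if
$$\|\mathcal Lf\|^2=\sum_{u,v}\langle h_uf,h_vf\rangle\ge\gamma\sum_v\|h_vf\|^2\quad\text{for all }f.\tag{2}$$
This is the Bochner method [BCDP06], which Chen and Liu [CL26] used for colorings. Nonadjacent vertices contribute $\|h_uh_vf\|^2\ge0$ to the sum, so the work lies in the edges.

Our first estimate says that an edge with robust ends interacts essentially one cell at a time.

**Lemma 3.1.** *Let $uv$ be an edge, and fix all other states so that $A_u^v$ and $A_v^u$ are robust. Put $\gamma_v(e)=E_{uv}[1_{e\in\sigma_v}h_vf]$, and define $\gamma_u$ in the same way. Then*
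$$E_{uv}[h_uf\,h_vf]\ge\sum_e\gamma_u(e)\gamma_v(e)-o(1/q)\,E_{uv}\big[(h_uf)^2+(h_vf)^2\big].$$

The second lets the nonadjacent terms of (2) pay for the remaining edges. Let $W_v$ be the event that $A_v$ is not robust.

**Lemma 3.2.** *Let $S\subseteq N(v)$ omit at most two neighbors of $v$. For some $\zeta=\mathrm e^{-cq\log q}$ the following hold.*

*(a) In every state, $E_S1_{W_v}\le\zeta$, the matrix $E_{N(v)}A_v$ is robust, and $E_{N[v]}1_{\sigma_v=\emptyset}\le\mathrm e^{-q}$.*

*(b) For all $g$, $\ \|1_{W_v}g\|^2\le\zeta\|g\|^2+\frac Cq\sum_{w\in S}\|h_wg\|^2$.*

*(c) For all $f$, $\ \|1_{W_v}h_vf\|^2\le\zeta\sum_{w\in N[v]}\|h_wf\|^2+\frac C{q^2}\sum_{w\ne w'\in N(v)}\|h_wh_{w'}f\|^2$.*

The third is a local uniformity statement in the tradition of [DF03, Hay13]. Let $R=\lceil\log q\rceil$ and
$$m_v^*(e)=\sum_{u\sim v}b_{A_u^v}(e)\,1[A_u^v\text{ is robust}].$$
If each neighbor used the cell $e$ with probability $1/q$, this sum would be at most $\beta$.

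**Lemma 3.3.** *Fix $\eta>0$ and let $q$ be large. If $g$ does not depend on $\sigma_v$ and vanishes unless $e\in A_v$, then*
$$\mathbb E_\nu[g^2m_v^*(e)]\le(\beta+\eta)\|g\|^2+\eta\sum_{w:\,2\le d(v,w)\le R}\|h_wg\|^2 .$$

These estimates give a spectral gap that survives small perturbations of $\nu$. We then express the probability that no vertex is blank through one such perturbation.

### 3.3 Organization

Section 4 deduces Theorem 2.1(i) from the lemmas. Section 5 proves Lemmas 3.2 and 3.3. Section 6, which does not depend on Sections 4 and 5, proves Lemmas 2.3 and 3.1. The negative results are in Section 7.

## 4 Glauber dynamics for partial packings

**Theorem 4.1.** *Let $\Phi=\sum_k\Phi_k$, where $\Phi_k$ depends only on the states in a set $S_k$. Suppose that $\sum_{k:\,v\in S_k}|S_k|\,\|\Phi_k\|_\infty\le\mathrm e^{-q/3}$ for every $v$. Then the heat-bath Glauber dynamics for $\nu_\Phi\propto\nu\mathrm e^\Phi$ has spectral gap at least $(1-\beta-o(1))/n$.*

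*Proof.* Sums over pairs of vertices are over ordered pairs. Fix a small $\eta>0$ and put
$$\mathcal E=\sum_v\|h_vf\|^2,\qquad\mathcal H=\sum_{2\le d(u,v)\le R}\|h_uh_vf\|^2.$$
We first show that
$$\sum_{u\sim v}\langle h_uf,h_vf\rangle\ge-(\beta+2\eta)\mathcal E-2\eta\mathcal H.\tag{3}$$

When Lemma 3.1 does not apply to an edge $uv$, the event $W_u\cup W_v$ occurs. The total contribution of these cases has absolute value at most
$$\sum_v\sum_{u\sim v}\big(\|1_{W_v}h_uf\|^2+\|1_{W_v}h_vf\|^2\big)=O(1/q)(\mathcal E+\mathcal H).$$
Here we used Lemma 3.2(b) with $S=N(v)\setminus\{u\}$, Lemma 3.2(c), and the fact that two vertices have at most one common neighbor.

For the other cases define
$$g_{v,e}=E_v[1_{e\in\sigma_v}h_vf]\big/\sqrt{b_v(e)}$$
if $A_v$ is $(\delta,\alpha_0/2)$-robust and contains $e$, and $g_{v,e}=0$ otherwise. For $w\notin N[v]$ the map $f\mapsto g_{v,e}$ commutes with $h_w$. Hence (1) gives
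$$\sum_e\|g_{v,e}\|^2\le(1+o(1))\|h_vf\|^2,\qquad\sum_e\|h_wg_{v,e}\|^2\le(1+o(1))\|h_vh_wf\|^2.\tag{4}$$

If $A_v^u$ is robust, then $A_v$ is $(\delta,\alpha_0/2)$-robust, and Lemma 2.3 gives $b_v\le(1+o(1))b_{A_v^u}$. In the setting of Lemma 3.1 we have $\gamma_v(e)=E_{uv}[\sqrt{b_v(e)}\,g_{v,e}]$. The Cauchy–Schwarz and AM–GM inequalities give
$$|\gamma_u(e)\gamma_v(e)|\le\tfrac{1+o(1)}2\,E_{uv}\big[b_{A_u^v}(e)\,g_{v,e}^2+b_{A_v^u}(e)\,g_{u,e}^2\big].\tag{5}$$
So these cases contribute at least $-(1+o(1))\sum_{v,e}\mathbb E_\nu[g_{v,e}^2m_v^*(e)]-o(1)\mathcal E$. Lemma 3.3 and (4) now prove (3). Adding the diagonal terms and the pairs at distance between $2$ and $R$ gives
$$\sum_{d(u,v)\le R}\langle h_uf,h_vf\rangle\ge(1-\beta-2\eta)\mathcal E.\tag{6}$$

We next pass to $\nu_\Phi$. Each estimate above also holds conditionally on the states outside a ball of radius $R$, as one sees by multiplying the test function by the indicator of those states. Under such a conditioning, the densities of $\nu_\Phi$ and $\nu$ agree within a factor $1+O(\mathrm e^{-q/4})$.

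Each estimate also compares expectations of nonnegative functions. For those involving $h_uf\,h_vf$, this is so after adding $(h_uf)^2+(h_vf)^2$ to both sides and, for an edge, using (5). Thus (6) remains true, with an extra error $o(1)\mathcal E$, when all inner products are taken in $L^2(\nu_\Phi)$.

Let $h_v'$ be the analog of $h_v$ for $\nu_\Phi$. Then $\|h_v'f-h_vf\|=O(\mathrm e^{-q/3})\|h_vf\|$. A ball of radius $R$ has at most $q^{R+1}$ vertices, so we may also replace $h$ by $h'$ in (6) at a cost of $o(1)\mathcal E$.

For distant pairs we use an identity valid for any law of two states $\sigma_u,\sigma_v$. Let $f$ have mean zero, and put $\phi=E_vf$, $\psi=E_uf$ and $z=f-\phi-\psi$. Expanding gives
$$h_uf=\phi+z,\qquad h_vf=\psi+z,\qquad\langle h_uf,h_vf\rangle=\|z\|^2-\langle\phi,\psi\rangle.\tag{7}$$
If $d(u,v)>R$, the conditional law of $(\sigma_u,\sigma_v)$ under $\nu_\Phi$ is within a factor $1+O(\theta_{uv})$ of a product law, where $\theta_{uv}=\sum_{k:\,u,v\in S_k}\|\Phi_k\|_\infty$. So $|\langle\phi,\psi\rangle|=O(\theta_{uv})\|\phi\|\|\psi\|$, and (7) gives
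$$\langle h_u'f,h_v'f\rangle\ge-O(\theta_{uv})\big(\|h_u'f\|^2+\|h_v'f\|^2\big).$$
Since $\sum_u\theta_{uv}\le\mathrm e^{-q/3}$, inequality (2) holds for $\nu_\Phi$ with $\gamma=1-\beta-3\eta$. ∎

*Proof of Theorem 2.1(i).* Let $Z_\nu$ be the total weight of the partial packings and put $B_v=1_{\sigma_v=\emptyset}$. The number of packings is $Z_\nu\,\mathbb E_\nu\prod_v(1-B_v)$. We expand the product and group its terms by a greedy rule, a device familiar from the local lemma [Alo91, LWY+26].

Order the vertices, and call a set *scattered* if its pairwise distances are at least four. Let $U^+$ be the set of vertices within distance three of an earlier vertex of $U$. The sets $T$ whose greedy scattered subset is $U$ are exactly those with $U\subseteq T\subseteq U\cup U^+$. Hence
$$\prod_v(1-B_v)=\sum_{U\text{ scattered}}J_U,\qquad J_U=(-1)^{|U|}\prod_{u\in U}B_u\prod_{w\in U^+}(1-B_w).$$

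A *polymer* is a nonempty scattered set that is connected in the graph power $G^7$. Two polymers are *compatible* if their distance is at least eight. Each scattered set splits uniquely into compatible polymers, and $J_U$ factors accordingly.

For a polymer $U$ let $w_U=E_\Lambda J_U$, where $\Lambda$ is the set of vertices within distance three of $U$. For compatible polymers these sets $\Lambda$ are disjoint and nonadjacent. The Markov property therefore gives
$$\mathbb E_\nu\prod_v(1-B_v)=\mathbb E_\nu\,\Xi,\qquad\Xi(\sigma)=\sum_{\mathcal U\text{ compatible}}\ \prod_{U\in\mathcal U}w_U(\sigma).$$
The stars centered in $U$ are also disjoint and nonadjacent. So Lemma 3.2(a) gives $|w_U(\sigma)|\le\mathrm e^{-q|U|}$ for every $\sigma$.

At most $|U|q^8(\mathrm eq^8)^k$ polymers of size $k$ are incompatible with $U$. Thus
$$\sum_{U'\text{ incompatible with }U}\mathrm e^{-q|U'|}\,\mathrm e^{(1+q/2)|U'|}\le|U|.$$
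Under this condition the Kotecký–Preiss theorem [KP86] gives a convergent expansion $\log\Xi=\sum_\Gamma\Phi_\Gamma$. Here $\Gamma$ ranges over multisets of polymers with connected incompatibility graph, and $\Phi_\Gamma$ is an Ursell coefficient times $\prod_{U\in\Gamma}w_U$. Writing $\|\Gamma\|=\sum_{U\in\Gamma}|U|$, the theorem also gives
$$\sum_{\Gamma\text{ incompatible with }\{v\}}\|\Phi_\Gamma\|_\infty\,\mathrm e^{q\|\Gamma\|/2}\le1.\tag{8}$$

Assume $\varepsilon<1$, and let $\Phi$ be the sum of the terms with $\|\Gamma\|\le1+\log(n/\varepsilon)$. By (8), $\|\Phi-\log\Xi\|_\infty\le\varepsilon/2$ and $\|\Phi\|_\infty\le n$. The term $\Phi_\Gamma$ depends only on the at most $q^5\|\Gamma\|$ vertices within distance four of $\Gamma$. So (8) also shows that $t\Phi$ satisfies the hypothesis of Theorem 4.1 for $0\le t\le1$.

The retained multisets and their coefficients can be listed in polynomial time [HPR20]. Each weight $w_U(\sigma)$ can be computed by enumerating the states of $O_q(1+\log(n/\varepsilon))$ vertices. Hence $\Phi$ can be evaluated in polynomial time.

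It remains to estimate $Z_\nu\mathbb E_\nu\mathrm e^\Phi$. Start with the edgeless graph, whose total weight is $(q!+\kappa)^n$, and add the edges one at a time. Adding $uv$ multiplies the total weight by $\Pr(\sigma_u\cap\sigma_v=\emptyset)\ge\kappa/(\kappa+q!)$. Then pass from $k\Phi/n$ to $(k+1)\Phi/n$ for $0\le k<n$. Each such step multiplies the total weight by an expectation of $\mathrm e^{\Phi/n}\in[1/\mathrm e,\mathrm e]$.

All the distributions involved have smallest probability $\mathrm e^{-O_q(n)}$, so Theorem 4.1 lets us sample them approximately in polynomial time. The standard product estimator [Jer95] completes the proof. ∎

## 5 Availability graphs

### 5.1 Robustness

*Proof of Lemma 3.2.* Fix the states outside $N(v)$, so that the neighbors of $v$ are independent. Let $T$ be the Markov operator that, independently for each $u\in S$, keeps $\sigma_u$ with probability $1/q$ and otherwise resamples it.

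**Claim.** *From any starting state, $T$ produces a $(\delta,2\alpha_0)$-robust graph $A_v$ except with probability $q^{-c_0q}$, where $c_0>0$ is a constant.*

We use the pinning lemma of [Mon08, RT12]. Describe a sample $\sigma_u\sim\mu_{A_u}$ by its row entries $X_1,\dots,X_q$, each of which takes at most $q+1$ values. Reveal random rows one at a time. By the chain rule for mutual information, there is a set $J$ of at most $\sqrt q$ rows such that the average of $I(X_i;X_{i'}\mid X_J)$ over all $i,i'$ is at most $q^{-1/2}\log(q+1)$.

Call a value of $X_J$ *typical* if it has probability at least $\mathrm e^{-q}$ and the average mutual information given that value is at most $q^{-1/4}$. Atypical values have total probability at most $q^{-1/5}$. Given a typical value, Pinsker's inequality yields
$$\operatorname{Var}\Big(\sum_{e\in\sigma_u}z_e\Big)\le q^{2-1/8}\quad\text{whenever all }z_e\in[0,1].\tag{9}$$

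Call a cell *heavy* if its conditional probability exceeds $1/2$. The heavy cells form a matching. If there are $k>0$ of them, then $\sigma_u$ contains at least $k'=\lceil k/4\rceil$ of them with probability at least $1/4$. Each perfect matching has conditional probability at most $\mathrm e^q/\kappa$, so
$$\frac14\le\frac{2^q(q-k')!\,\mathrm e^q}{\kappa}\le\frac{(2\mathrm e)^q\,\mathrm e^{q\sqrt{\log q}}}{k'!}.$$
It follows that $k=o(q)$.

Call a neighbor *exceptional* if it is not resampled or if its value of $X_J$ is atypical. Except with probability $q^{-cq}$ there are at most $\delta^2q/8$ such neighbors. Condition on which they are, on their states, and on the values of $X_J$ at the other neighbors.

Fix a submatrix with both sides at least $\delta q$. Discard the cells that are used by an exceptional neighbor, are heavy for another neighbor, or have probabilities summing to more than $4/\delta^2$ over the neighbors. At least $\delta^2q^2/2$ cells remain. Each is available with probability at least $4^{-4/\delta^2}$, because $1-x\ge4^{-x}$ on $[0,1/2]$. So the expected number of available cells in the submatrix is at least $4\alpha_0q^2$.

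Expose the nonexceptional neighbors one at a time. The Doob martingale of this number has increments of size at most $q$. By (9), each exceeds $\alpha_0q$ in size with conditional probability $O(q^{-1/8})$. A total deviation of $2\alpha_0q^2$ requires at least $\alpha_0q$ such increments, which has probability at most $2^q(Cq^{-1/8})^{\alpha_0q}$. A union bound over the $4^q$ submatrices proves the claim.

The operator $T$ preserves the conditional law on $S$, so the first two assertions of (a) follow. The third follows because $\mu_A(\emptyset)\le\mathrm e^{-2q}$ for robust $A$.

Since $T$ is self-adjoint, the claim gives
$$\|1_{W_v}Tg\|^2\le\mathbb E[g^2\,T1_{W_v}]\le q^{-c_0q}\|g\|^2.$$
Let $g_k$ be the part of degree $k$ in the Efron–Stein decomposition of $g$ over $S$. Then $Tg_k=q^{-k}g_k$, and hence
$$\|1_{W_v}g\|^2\le2q^{-c_0q/2}\|g\|^2+2\sum_{k>c_0q/4}\|g_k\|^2.\tag{10}$$
Part (b) follows from $\sum_{w\in S}\|h_wg\|^2=\sum_kk\|g_k\|^2$.

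For (c), fix the states outside $N[v]$. Put $\rho=\kappa/(\kappa+q!)$ and $a=\mathbb E[f\mid\sigma_v=\emptyset]$, and let $f_0$ be $f$ evaluated after making $v$ blank. Whatever its neighbors do, $v$ is blank with probability at least $\rho$. Therefore
$$\|E_vf-f_0\|^2\le\rho^{-1}\|h_vf\|^2,\qquad\|f_0-a\|^2\le\rho^{-1}\|1_{\sigma_v=\emptyset}(f-a)\|^2\le\rho^{-1}\sum_{w\sim v}\|h_wf\|^2,$$
where the last step is the Efron–Stein inequality. Thus $\|f-a\|^2\le6\rho^{-1}\sum_{w\in N[v]}\|h_wf\|^2$.

The event $W_v$ does not depend on $\sigma_v$, so $\|1_{W_v}h_vf\|\le\|1_{W_v}(f-a)\|$. Apply (10) with $S=N(v)$ and $g=f-a$. Part (c) follows since $\rho^{-1}=q^{o(q)}$ and $\sum_{w\ne w'}\|h_wh_{w'}g\|^2=\sum_kk(k-1)\|g_k\|^2$. ∎

### 5.2 Local uniformity

The contraction behind Lemma 3.3 comes from an elementary inequality. Let $H(p)=(p-1)\log p$. Then
$$-2(p-1)(p'-1)\le H(p)+H(p')\qquad(p,p'>0).\tag{11}$$
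To prove it we may assume that $p=(1+s)^2>1$ and $p'=1-b<1$. The standard bounds $H(p)\ge4s^2$ and $H(p')\ge2b^2/(2-b)$ show that the right side exceeds the left by at least $2((2-b)s-b)^2/(2-b)$.

*Proof of Lemma 3.3.* Condition on the states of $X=N(v)$, none of which contains $e$, and delete $v$ from the graph. All neighborhoods and availability graphs below refer to $G-v$. Every vertex now has at most one neighbor in $X$.

Normalize so that $\|g\|=1$, and write $\mathbb E_gF=\mathbb E[g^2F]$. Put $D_w=\|h_wg\|^2$ for the vertices $w$ in the statement. Since $m_v^*\le C$, we may assume that $\sum_wD_w\le C/\eta=O(1)$. All vertices considered below lie at bounded distance from $X$.

For an independent set $S$ disjoint from $X$, we have $\|g^2-(E_Sg)^2\|_1\le2\|g-E_Sg\|$. The Efron–Stein inequality therefore gives
$$|\mathbb E_g[F-E_SF]|\le4\|F\|_\infty\Big(\sum_{w\in S}D_w\Big)^{1/2}.\tag{12}$$

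Define weights $\pi_0=1_X/q$ and $\pi_{k+1}(x)=q^{-1}\sum_{u\sim x}\pi_k(u)$. Each $\pi_k$ has total mass at most $1$ and entries at most $1/q$. For a family of functions $F=(F_x)$ write $\langle F\rangle_k=\sum_x\pi_k(x)\mathbb E_gF_x$. Call $F$ *negligible* if $\langle|F|\rangle_k=o(1)$ for every fixed $k$.

For $u\sim x$ let $S_{xu}=N(u)\setminus(X\cup\{x\})$. For fixed $x$ these sets are disjoint, by the girth assumption. Lemma 3.2(b) shows that both $W_x$ and $V_x=\bigcup_{u\sim x}W_u$ have probability $O(1/q)$ under $\mathbb E_g$. The family $1_{e\in\sigma_x}$ is negligible too. It vanishes on $X$, and elsewhere (12) bounds its expectation by $O(1/q)+4\sqrt{D_x}$.

**An approximate recursion.** The matrix $\bar A_x=E_{N(x)}A_x$ has entries $\prod_{u\sim x}(1-b_u)$ and is robust. Put $\lambda_x=\lambda_{\bar A_x}$, and let $d_x(j)$ count the neighbors of $x$ whose lists contain $j$. Define the following functions on $\mathcal C_x$:
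$$m_x=\sum_{u\sim x}b_u1_{W_u^c},\qquad p_x=\lambda_x\mathrm e^{-m_x},\qquad t_x(i,j)=\log\lambda_x(i,j)-\frac{d_x(j)}q,$$
$$y_x=p_x-1,\qquad Y_x=q\,b_x1_{W_x^c}-p_x .$$
Extend $y_x$ and $Y_x$ by zero outside $\mathcal C_x$. All these functions are bounded, and $p_x\ge c$. The definitions give
$$\log p_x=t_x-\frac1q\sum_{u\sim x}y_u-\frac1q\sum_{u\sim x}Y_u\quad\text{on }\mathcal C_x.\tag{13}$$
The function $t_x$ is a function of the row plus a function of the column. Off $V_x$ we have $\mathrm e^{-m_x}=\bar A_x+O(1/q)$, so every line average of $y_x$ is $O(1/q)$.

We claim that
$$E_SY_u(e')=o(1)\quad\text{off }V_u\tag{14}$$
whenever $S\subseteq N(u)$ omits at most two neighbors and no omitted neighbor uses the cell $e'$.

Indeed, resampling $S$ does not change $\lambda_u$ or $m_u$. A line sum of $\lambda_u\circ A_u$ has mean $q+O(1)$, and each neighbor affects it by $O(1)$. By McDiarmid's inequality and Lemma 3.2(a), with probability $1-o(1)$ all these sums are $q+O(q^{2/3})$ and $A_u$ is robust. Lemma 2.3 then gives $qb_u(e')=\lambda_u(e')A_u(e')+o(1)$. Finally $E_SA_u(e')=\mathrm e^{-m_u(e')}+o(1)$ off $V_u$, which proves (14).

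Let $\mathcal S$ be one of four sets: all cells, the row of $e$, the column of $e$, or $\{e\}$. Write $[F]_x$ for the average of $F$ over $\mathcal S\cap\mathcal C_x$, taken to be zero if this set is empty. We claim that for $F_x=y_x$ and for $F_x=t_x$,
$$\Big\langle\Big[F_x\cdot\frac1q\sum_{u\sim x}Y_u\Big]_x\Big\rangle_k=o(1).\tag{15}$$

Among the $b_{u'}$ with $u'\sim x$, resampling $S_{xu}$ changes only $b_u$. So it changes $m_x$ by $O(1/q)$, and it changes $\bar A_x$ by a matrix with absolute line sums at most two. By Lemma 2.3(a), it changes $F_x$ by $O(1/q)$.

Now apply (12) and (14) to $F_x(e')Y_u(e')$ with $S=S_{xu}$. The errors from (12) contribute $O(q^{-1/2})$ in total, since the sets $S_{xu}$ are disjoint. It remains to consider cells used by an omitted neighbor. For the first three choices of $\mathcal S$, these form an $O(1/q)$ fraction. For $\mathcal S=\{e\}$, only $x$ can use $e$, and that event is negligible. This proves (15).

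**Contraction.** Suppose that $[yt]$ is negligible for some $\mathcal S$, and put $a_k=\langle[H(p)]\rangle_k$. Multiply (13) by $2y_x$ and use (11) and (15). This gives
$$2a_k\le\beta a_k+a_{k+1}+o(1).$$
The $a_k$ are bounded and $2-\beta>1$, so iteration shows that $a_k=o(1)$ for every fixed $k$. Thus $[y^2]$ is negligible. Multiplying (13) by $t_x$ and using (15) again shows that $[t^2]$ is negligible.

We apply this in three rounds, using the decomposition
$$t_x(i,j)=t_x(i,\cdot)+t_x(\cdot,j)-t_x(\cdot,\cdot),$$
where a dot denotes an average.

1. Let $\mathcal S$ be all cells. The line averages of $y_x$ give $[yt]_x=O(1/q)$ off $V_x$. So the average of $t_x^2$ over all cells is negligible.
2. Let $\mathcal S$ be the row of $e$. The terms of $t_x$ that are constant on this row contribute $O(1/q)$ to $[yt]_x$ off $V_x$. The term $t_x(\cdot,j)$ is controlled by the first round. So the average of $t_x^2$ over this row is negligible. The same argument applies to the column of $e$.
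3. Let $\mathcal S=\{e\}$. By the first two rounds $t_x(e)$ is negligible. Hence so is $y_x(e)$.

Finally,
$$m_v^*(e)\le\beta+\frac1q\sum_{u\in X}\big(y_u(e)+Y_u(e)\big).$$
Under $\mathbb E_g$, the terms $y_u(e)$ contribute $o(1)$ by the third round. The terms $Y_u(e)$ contribute $o(1)$ by (12) and (14), applied to the disjoint sets $N(u)$ with $u\in X$. ∎

## 6 Random matchings

The proofs below use only that line sums are at least $9\delta q$. They therefore remain valid after deleting $O(\log q)$ rows and equally many columns, that is, after conditioning on $O(\log q)$ cells of the matching.

### 6.1 Scaling and switching

*Proof of Lemma 2.3(a).* The matrix $A$ has no zero submatrix whose side lengths sum to $q$, since the line sums would force both sides to be at least $\delta q$. By the Sinkhorn–Knopp theorem [SK67], there are positive $r_i,s_j$ such that $P_{ij}=r_iA_{ij}s_j$ is doubly stochastic. Sort both sequences in decreasing order, and put $k=\lceil\delta q\rceil$ and $k'=q-2k$.

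The top left $k\times k$ submatrix gives $r_ks_k\le1/(\alpha q)$. The last $2k$ rows put mass at least $k$ outside the first $k$ columns, so $r_{k'}s_k\ge1/(2q)$. Likewise $r_ks_{k'}\ge1/(2q)$. Hence $r_{k'}s_{k'}\ge\alpha/(4q)$.

The first row of $A$ has sum at least $\delta q$ in the first $k'$ columns, so $r_1s_{k'}\le1/(\delta q)$. Likewise $r_{k'}s_1\le1/(\delta q)$. Hence $r_1s_1\le C/q$. Since $r_1s_q$ and $r_qs_1$ are at least $1/q$, we also have $r_qs_q\ge c/q$. Set $\lambda_A(i,j)=qr_is_j$.

Every line of $A$ has at least $\delta q$ entries of size at least $\delta$. Robustness therefore gives the following property.

$(*)$ A product of three matrices, each obtained from $P$ or $P^{\mathsf T}$ by permuting lines, has all entries at least $c/q$.

For the last assertion write $\lambda/\lambda_A=x_i/y_j$ with $\max_ix_i=1$. The column sums give $y=(1+O(\eta))P^{\mathsf T}x$. The row sums and Jensen's inequality give $x\le(1+\eta)Py$. Thus $x\le(1+O(\eta))(PP^{\mathsf T})^2x$.

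Evaluating this at a largest coordinate and using $(*)$ shows that the average of $1-x_i$ is $O(\eta)$. As $P\le C/q$, every $y_j$ is $1+O(\eta)$, and then so is every $x_i$. The case $\eta=0$ gives uniqueness. ∎

*Proof of Lemma 2.3(b).* The van der Waerden bound $\operatorname{per}P\ge q!/q^q$ gives the number of perfect matchings.

View $M$ as a map from rows to columns. Put $Q_{ii'}=P(i,M(i'))$ and $\ell=\lceil\log^2q\rceil$. All positive powers of $Q$ have entries $O(1/q)$. By $(*)$, the entries of $Q^s$ are $1/q\pm q^{-\omega(1)}$ when $s\ge\ell/3$.

Give a closed walk $i_0,\dots,i_\ell=i_0$ the weight $\prod_tQ_{i_ti_{t+1}}$. Its *old* cells are $(i_t,M(i_t))$ and its *new* cells are $(i_t,M(i_{t+1}))$. Let $e$ be its first new cell. The walk is *simple* if $i_0,\dots,i_{\ell-1}$ are distinct. For a simple walk of positive weight, exchanging the old cells for the new ones gives a perfect matching $M^+$ of $A$. Write $\Theta[\cdot]$ for the weighted sum over simple walks, averaged over $M$.

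The walks with a given $e\notin M$ have total weight $(1\pm q^{-\omega(1)})P_e/q$. Prescribing one further position of the walk, or requiring two positions to coincide, costs a factor $O(1/q)$. So the simple walks carry a $1-\tilde O(1/q)$ fraction of this weight.

Because $\lambda_A$ has rank one, the product of $P$ over the new cells equals its product over the old cells. We can therefore count the same switchings from $M^+$, as closed walks starting in the row of $e$. For a given $M^+\ni e$ they have total weight $(1+\tilde O(1/q))/q$. Comparing the two counts gives
$$P_e\Pr(e\notin M)=(1+\tilde O(1/q))\Pr(e\in M).$$
This proves (b) for $|S|=1$. For larger $S$, condition on one cell at a time. By (a), deleting the corresponding lines changes the scaling by a factor $1+\tilde O(1/q)$. ∎

The two counts also give an integration by parts formula. Let $e$ be a random cell with law $P/q$, independent of $M$. We write $\mathbb E_e$ for the average over $e$ alone and $\mathbb E$ for the average over everything. Put $\chi_e=1_{e\in M}/P_e$ and $\xi_e=\chi_e-1$, and note that $\mathbb E_e\chi_e=1$ for every $M$. With $\partial F=F(M^+)-F(M)$, all functions $\Psi_e(M)$ satisfy
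$$\mathbb E[\xi_e\Psi_e]=\Theta[\partial\Psi_e]+\tilde O(1/q)\,\mathbb E[(1+\chi_e)|\Psi_e|].\tag{16}$$

*Proof of Lemma 2.3(c).* Put
$$F_a=\mathbb E_e[a_e\xi_e]=\frac1q\sum_{e\in M}a_e-\mathbb E_ea_e,\qquad\|a\|^2=\mathbb E_ea_e^2.$$
It suffices to prove that
$$\mathbb EF_a^2\le(1+o(1))\|a\|^2/q.\tag{17}$$
Adding functions of the row or of the column to $a$ does not change $F_a$. By orthogonal projection we may thus assume that $P\circ a$ has zero line sums. By (16) and Cauchy–Schwarz,
$$\|F_a\|^2=\Theta[a_e\,\partial F_a]+\tilde O(1/q)\|a\|\|F_a\|.$$
Here $q\,\partial F_a$ is the sum of $a$ over the new cells minus its sum over the old cells. The cell $e$ itself contributes $(1+o(1))\|a\|^2/q$.

Let $e'$ be the cell in any one of the other $2\ell-1$ positions. Summed over all closed walks, the weighted total of $a_ea_{e'}$ is a trace $\operatorname{tr}(BQ^sB'Q^{s'})$ with $s+s'\ge\ell-2$. Here $B_{ii'}=Q_{ii'}a(i,M(i'))$, and $B'$ is either $B$ or the diagonal matrix with entries $a(i,M(i))$. The matrix $B$ has zero line sums and one of the exponents is at least $\ell/3$. So the trace has size $q^{-\omega(1)}\|a\|^2$.

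For walks that are not simple we use $|a_ea_{e'}|\le a_e^2+a_{e'}^2$. Such walks having a given cell $e''$ in a given position, old or new, have expected weight $\tilde O(1/q)P_{e''}/q$. This follows from the walk counts above and $\Pr(e''\in M)=O(1/q)$.

Hence $\Theta[a_ea_{e'}]=\tilde O(1/q)\|a\|^2$. The other positions together contribute $\tilde O(q^{-2})\|a\|^2$, and (17) follows. ∎

If $a$ is bounded, then $F_a$ is bounded and $|\partial F_a|=\tilde O(1/q)$. Applying (16) to $a_eF_a^{2k-1}$ gives $\mathbb EF_a^{2k}\le\tilde O(1/q)\,\mathbb EF_a^{2k-2}$ for fixed $k$. In particular,
$$\mathbb EF_a^6=\tilde O(q^{-3})\quad\text{for bounded }a.\tag{18}$$

### 6.2 Conditioning on a few cells

For a function $\phi$ of $M$, write $\phi[S]=\mathbb E[\phi\mid S\subseteq M]$. The effects of a few cells are almost additive.

**Lemma 6.1.** *Let $\phi$ have mean zero and variance one. Let $S$ be a uniform $k$-subset of $M$, where $k\le\lceil\log q\rceil$. Then, in $L^2$,*
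$$\Big\|\sum_{e\in S}\phi[e]\Big\|=\tilde O(q^{-1/2}),\qquad\Big\|\phi[S]-\sum_{e\in S}\phi[e]\Big\|=\tilde O(q^{-3/4}).$$

*Proof.* The dual of (17) gives $\sum_eP_e\phi[e]^2=O(1)$, which proves the first bound.

For the second, let $e,e'$ be independent cells with law $P/q$. Let $a_{ee'}$ vanish when $e$ and $e'$ share a line, and suppose that $\mathbb Ea_{ee'}^2=1$. Put $F_e=\mathbb E_{e'}[a_{ee'}\xi_{e'}]$ and $\Psi=\mathbb E_e[\xi_eF_e]$. Lemma 2.3(b) gives $\mathbb E[(1+\chi_e)F_e^2]=O(1)$. So (16), applied to $F_e\Psi$, gives
$$\|\Psi\|^2=\Theta\big[\Psi(M^+)\,\partial F_e+F_e(M)\,\partial\Psi\big]+\tilde O(1/q)\|\Psi\|.\tag{19}$$
By (17) we have $\Theta[F_e(M)^2]=O(1/q)$. We bound the two differences in turn.

Fix cells $e,e'$ that share no line. Placing $e'$ in a given position of a walk that starts with $e$ prescribes two more rows of the walk, each at a cost of $O(1/q)$. If one of these coincides with another prescribed row, then $M$ must contain a specified cell, which has the same cost. Thus $e'$ is switched with expected weight $\tilde O(q^{-2})P_e/q$. Since $q\,\partial F_e$ is a signed sum of $2\ell$ coefficients, $\Theta[(\partial F_e)^2]=\tilde O(q^{-2})$.

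Next write $\Psi=q^{-2}\sum_{e,e'\in M}\bar a_{ee'}$, where $\bar a$ is obtained by centering $a$ in each argument. By Lemma 2.3(b), $\mathbb E\sum_{e,e'\in M}\bar a_{ee'}^2=O(q^2)$. A switching affects $\tilde O(q)$ terms of this sum. Any given term for $M$, or for $M^+$, is affected with weight $\tilde O(1/q)$. Cauchy–Schwarz gives $\Theta[(\partial\Psi)^2]=\tilde O(q^{-2})$.

Now (19) gives $\|\Psi\|^2\le\tilde O(1/q)\|\Psi\|+\tilde O(q^{-3/2})$, so $\|\Psi\|=\tilde O(q^{-3/4})$. By duality, $\mathbb E_M[\phi\,\xi_e\xi_{e'}]$ has $L^2$ norm $\tilde O(q^{-3/4})$ over pairs that share no line. With Lemma 2.3(b), this proves the case $k=2$.

For general $k$, list $S$ in random order. Let $T$ be an initial segment and $e,e'$ two later cells. The case $k=2$, applied conditionally on $T$, shows that
$$\phi[T\cup\{e,e'\}]-\phi[T\cup\{e\}]-\phi[T\cup\{e'\}]+\phi[T]$$
has norm $\tilde O(q^{-3/4})$, since the conditional variance of $\phi$ has mean at most one. The difference $\phi[S]-\sum_{e\in S}\phi[e]$ telescopes into $\binom k2$ such terms. ∎

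### 6.3 Two disjoint matchings

*Proof of Lemma 3.1.* Let $M,M'$ be independent uniform perfect matchings of $A_u^v$ and $A_v^u$, with scalings $P,P'$ extended by zero. Let $D$ be the event that they are disjoint. Put $x_e=P_eP_e'$ and $\bar x=\sum_ex_e=O(1)$. We first show that all $\phi(M)$ and $\psi(M')$ with mean zero and variance one satisfy
$$\operatorname{Cov}(\phi,\psi\mid D)=-\sum_e\operatorname{Cov}(\phi,1_{e\in M})\operatorname{Cov}(\psi,1_{e\in M'})+o(1/q).\tag{20}$$

Let $K=|M\cap M'|$ and $m=\lceil\log q\rceil$. By Lemma 2.3(b), $\mathbb E\binom Kk\le C^k/k!$ for $k\le2m$. Since $\binom Km^2\le9^m\sum_{k=m}^{2m}\binom Kk$, the $L^2$ norm of $\binom Km$ is $q^{-\omega(1)}$. The Bonferroni inequalities therefore give
$$\mathbb E[\phi\psi1_D]=\sum_{|S|<m}(-1)^{|S|}\Pr(S\subseteq M)\Pr(S\subseteq M')\,\phi[S]\psi[S]\pm q^{-\omega(1)}.$$

The product of the two probabilities for a $k$-set $S$ is at most $C^k/k!$ times the probability of $S$ in Lemma 6.1, for either matching. So replacing $\phi[S]$ and $\psi[S]$ by their sums over single cells costs $\tilde O(q^{-5/4})$. Replacing the probabilities by $\prod_{e\in S}x_e$ then costs $\tilde O(q^{-2})$.

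We may also replace the sum over matchings of size $k$ by $1/k!$ times the sum over all $k$-tuples of cells. This costs $O(q^{-2})$, because each line has $x$-weight $O(1/q)$ and $\sum_ex_e(\phi[e]^2+\psi[e]^2)=O(1/q)$.

Put $\phi_*=\sum_ex_e\phi[e]=O(q^{-1/2})$, and define $\psi_*$ likewise. Summing the exponential series gives
$$\mathbb E[\phi\psi1_D]=\mathrm e^{-\bar x}\Big(\phi_*\psi_*-\sum_ex_e\phi[e]\psi[e]\Big)+o(1/q).$$
The same computation gives $\mathbb E[\phi1_D]=-\mathrm e^{-\bar x}\phi_*+o(q^{-1/2})$, the analogous formula for $\psi$, and $\Pr(D)=\mathrm e^{-\bar x}+o(1)$. The terms $\phi_*\psi_*$ cancel in the conditional covariance, and (20) follows.

Next let $\varrho=\Pr(D\mid M)/\Pr(D)$. Bonferroni gives $\Pr(D\mid M)=\exp(-\sum_{e\in M}P_e')+o(1)$ uniformly in $M$. Hence $c\le\varrho\le C$ and $|\varrho-1|\le C|Y|+o(1)$, where $Y=\sum_{e\in M}P_e'-\bar x$. By (18), $\mathbb EY^6=\tilde O(q^{-3})$.

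Consider $F=\sum_{e\in A_u^v}a_e(1_{e\in M}-P_e)$ with $\sum_eP_ea_e^2\le1$. Then $\mathbb EF^2=O(1)$ by (17), and $|F|=O(q)$. Hölder's inequality gives $\mathbb E[F^2Y^2]\le(\mathbb EF^2)^{2/3}(\mathbb E[F^2Y^6])^{1/3}=o(1)$. Thus
$$\mathbb EF^2=O(1),\qquad\mathbb E(\varrho-1)^2=o(1),\qquad\mathbb E[F^2(\varrho-1)^2]=o(1).\tag{21}$$

Now allow $M$ and $M'$ to be blank, as in the laws $\mu_A$. A blank has probability at most $\mathrm e^{-2q}$, so $\mathbb E[|\phi|1_{M=\emptyset}]\le\mathrm e^{-q}\|\phi\|$. The bilinear forms in (20) have polynomially bounded kernels, and the functions in (21) are polynomially bounded. So both displays remain valid, as does $c\le\varrho\le C$. The law of $(M,M')$ given $D$ is now exactly the conditional law of $(\sigma_u,\sigma_v)$.

From here on take inner products under this conditional law. For $g$ of mean zero, let $\Gamma_ug$ be the vector $(\langle g,1_{e\in\sigma_u}\rangle)_e$, and define $\Gamma_v$ likewise. By (21) and duality, its Euclidean norm is $O(q^{-1/2})\|g\|$. If $g$ depends only on $\sigma_u$, then (21) also shows that $\Gamma_ug$ is within $o(q^{-1/2})\|g\|$ of the vector of unconditioned covariances in (20).

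We may assume that $f$ has mean zero. With $\phi,\psi,z$ as in (7), equation (20) becomes
$$\langle\phi,\psi\rangle=-\Gamma_u\phi\cdot\Gamma_v\psi+o(1/q)\|\phi\|\|\psi\|.$$
Also $\gamma_u=\Gamma_u(\phi+z)$ and $\gamma_v=\Gamma_v(\psi+z)$. Writing $s=\|h_uf\|+\|h_vf\|$, identity (7) gives
$$\langle h_uf,h_vf\rangle\ge\gamma_u\cdot\gamma_v+\|z\|^2-\frac Cq\|z\|(\|z\|+s)-o(1/q)(\|z\|+s)^2.$$
The right side is at least $\gamma_u\cdot\gamma_v-o(1/q)s^2$, as required. ∎

## 7 Hardness and non-ergodicity

### 7.1 Hardness

We reduce from maximum cut using random bipartite gadgets, following the approach of [GŠV15]. Taking $q$ large allows a short proof that covers girth five and both parities of $q$. We use two known results.

- A triangle-free graph with $n$ vertices, $m$ edges and maximum degree $O(q)$ has at least $(1-1/q)^m((1-o(1))q)^n$ proper $q$-colorings [BBCK23].
- For some constant $c>0$, it is NP-hard to estimate the maximum cut of an $n$-vertex cubic graph within $cn$ [AK00].

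*Proof of Theorem 2.1(ii).* Give each vertex of $G$ one common color and $q-1$ private colors. The number of packings is then $((q-1)!)^{|V(G)|}$ times the number $Z(G)$ of proper $q$-colorings. So it suffices to prove hardness for $Z(G)$.

Fix $1<\theta<\beta$. By continuity there are $a>1>b$ with $a\mathrm e^b=b\mathrm e^a$ and $a+b=2\theta$. Put $\lambda=a\mathrm e^b$ and, for $x,y\ge0$,
$$\varphi(x,y)=x\log(\mathrm e\lambda/x)+y\log(\mathrm e\lambda/y)-xy.$$
The maximum of $\varphi$ is attained at a critical point. Critical points correspond to fixed points of $g\circ g$, where $g(x)=\lambda\mathrm e^{-x}$. The derivative of $g\circ g$ is $\lambda g(x)\mathrm e^{-g(x)}$, which is strictly unimodal. So the only fixed points are $b<x_*<a$, where $g(x_*)=x_*$, and the derivative $x_*^2$ at $x_*$ exceeds $1$. Thus $(x_*,x_*)$ is a saddle, and the maximizers of $\varphi$ are $(a,b)$ and $(b,a)$.

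Let $F$ be a cubic graph on $n$ vertices and let $\eta>0$ be small. For vectors $z_v\in[0,\infty)^2$ put
$$\Psi(z)=\sum_v\varphi(z_v)-\eta\sum_{uv\in E(F)}z_u\cdot z_v.$$
Its maximum over $z_v\in\{(a,b),(b,a)\}$ is
$$\Psi^*=n\varphi(a,b)-\eta(a^2+b^2)|E(F)|+\eta(a-b)^2\operatorname{maxcut}(F).$$

For any fixed $\xi>0$ and small enough $\eta$, the unrestricted maximum is at most $\Psi^*+O(\xi\eta n)$. To see this, round each $z_v$ to a nearest maximizer of $\varphi$. A vertex that moves more than $\xi$ gains a constant depending on $\xi$, and loses only $O(\eta)$ on its edges. Each remaining edge loses $O(\xi\eta)$. We also take $\eta$ small enough that $\theta(1+4\eta)\le\beta$. We then take $q$ large, and finally a constant $N$ large in terms of $q$.

Replace each $v$ by two blocks $V_{v,1},V_{v,2}$ of size $N$. Join each pair of vertices between these blocks independently with probability $\theta q/N$. For $uv\in E(F)$ and $k=1,2$, join pairs between $V_{u,k}$ and $V_{v,k}$ with probability $\eta\theta q/N$. Obtain $G$ by deleting all vertices that have degree above $\beta q$ or lie on a cycle of length at most four. With probability $1-o(1)$, at most a $1/q$ fraction of the vertices is deleted. We claim that with probability $1-o(1)$,
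$$N^{-1}\log Z(G)=2n\log\frac{\theta q}{\mathrm e\lambda}+\frac{\Psi^*}\theta+O(\xi\eta n).\tag{22}$$

For the upper bound, count the proper partial colorings of the random graph that omit at most a $1/q$ fraction of the vertices. Suppose that color $j$ appears $z^j_{v,k}N/(\theta q)$ times in $V_{v,k}$. By the entropy bound for multinomial coefficients, the expected number with this profile is at most
$$\exp\Big(N\Big[2n\log\frac{\theta q}{\mathrm e\lambda}+\frac1{\theta q}\sum_j\Psi(z^j)+o(n)\Big]\Big).$$
There are at most $(N+1)^{2nq}$ profiles, so Markov's inequality gives the upper bound.

For the lower bound, fix $z$ attaining $\Psi^*$ and two disjoint palettes of size $\lfloor q/2\rfloor$. Independently give each vertex of $V_{v,k}$ the first palette with probability $z_{v,k}/(2\theta)$, and otherwise the second. Given these choices, apply [BBCK23] to the graph formed by the edges whose ends have the same palette.

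By Jensen's inequality, $\log Z(G)$ is at least the entropy of the palette choices plus the expected logarithm of this lower bound. By Chebyshev's inequality for the random graph, with probability $1-o(1)$ the expected number of edges within palettes is at most
$$(1+o(1))\frac{qN}{2\theta}\Big(nab+\eta\sum_{uv\in E(F)}z_u\cdot z_v\Big).$$
Substituting gives the lower bound in (22).

An FPRAS would thus estimate $\operatorname{maxcut}(F)$ within $O(\xi n)$ with probability at least $2/3$. For small $\xi$ this puts NP inside BPP, which implies NP = RP. ∎

### 7.2 Frozen cells

*Proof of Theorem 2.2.* Consider the following permutations of $[6]$. The last column lists the arcs $a\to\theta_k(a)$ with $a\notin\{\alpha_k(1),6\}$.

| $k$ | $\theta_k$ | $\alpha_k$ | arcs |
|---|---|---|---|
| 1 | (1 6 3) | (1 3) | 1→6, 2→2, 4→4, 5→5 |
| 2 | (1 5)(2 3 4 6) | (1 5)(2 4) | 1→5, 2→3, 3→4, 4→6 |
| 3 | (1 2 4 5)(3 6) | (1 5)(2 4) | 1→2, 2→4, 3→6, 4→5 |
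| 4 | (1 3 5)(2 6) | (1 5) | 1→3, 2→6, 3→5, 4→4 |
| 5 | (1 4)(2 5 6) | (1 4)(2 5) | 1→4, 2→5, 3→3, 5→6 |

Both $\alpha_k$ and $\theta_k\alpha_k$ are involutions, and $\alpha_k$ fixes $6$ and every fixed point of $\theta_k$. The table contains every arc $a\to b$ with $a\le b$, except $1\to1$ and $6\to6$.

Write $d=2^r$ and $\Pi=[6]\times\mathbb F_2^r$. Call the first coordinate of a point of $\Pi$ its *level*. For each of the $5d$ labels $(k,s)\in[5]\times\mathbb F_2^r$, define involutions of $\Pi$ by
$$\alpha(a,i)=(\alpha_ka,\,i),\qquad\gamma(a,i)=(\theta_k\alpha_ka,\,i+s).$$
When $s=0$ and $\theta_k$ fixes $a$, use a fixed nonzero vector in place of $s$. Then $\gamma\alpha$ has no fixed point.

Take a $5d$-regular bipartite graph of large girth, and properly color its edges with the labels. The vertices of $G$ are the triples $(z,\rho,\pi)$, where $z$ is a vertex of this graph and $\rho,\pi:\Pi\to[6d]$ are bijections. For each edge $zz'$, join $(z,\rho,\pi)$ to $(z',\rho\alpha,\pi\gamma)$, using the involutions of its label. Then $G$ covers the original graph, so it is $5d$-regular and its girth is no smaller.

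Give $(z,\rho,\pi)$ the matching $\{(\rho(x),\pi(x)):x\in\Pi\}$. This is a packing, since each $\gamma\alpha$ has no fixed point. Call the cells with $x$ at levels $2,\dots,5$ *frozen*.

In the coordinates $\rho,\pi$ of a vertex, the frozen cells of a neighbor are the pairs $(x,\gamma\alpha x)$ where the level of $x$ is not $\alpha_k(1)$ or $6$. By the table, these block every cell $(x,y)$ with $x\ne y$ and $\operatorname{level}(x)\le\operatorname{level}(y)$, unless both levels are $1$ or both are $6$.

So any available perfect matching sends the rows of level $1$ onto the columns of level $1$. The rows of levels $2,3,4,5$ are then forced, in that order, to use their frozen cells. Hence no update ever removes a frozen cell. In particular, the packing obtained by cyclically shifting the $q$ colorings cannot be reached. ∎

## 8 Concluding remarks

For fixed $q$ our algorithm counts list packings but does not sample them. The cancellation of blank vertices uses signed weights, and our class of instances is not closed under fixing the states of vertices.

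Sampling does follow when $q\ge\max\{q_0,2\log n\}$. A sample from $\nu$ then has no blank vertex with probability at least $1-1/n$, and each Glauber step can be simulated accurately in polynomial time using [JSV04]. Theorem 4.1 thus gives an almost uniform sampler that is polynomial in both $n$ and $q$.

We have not treated small $q$ or graphs with short cycles, so we do not prove the conjecture of [CDKL24] in full. We used the girth assumption to make the neighbors of a vertex independent and their other neighborhoods disjoint. We expect that it is not needed for the result.

**Conjecture 8.1.** *For every $\beta<1$ and all sufficiently large $q$, there is an FPRAS for the number of $L$-packings of any graph of maximum degree at most $\beta q$ with a $q$-list assignment $L$.*
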